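\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Pretr}{\mathrm{Pre}\text{-}\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Equivariant triangulated categories by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

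\begin{abstract}
Let a finite group $G$ act on a triangulated category $\cT$ in which $|G|$ is invertible. The category $\cT^G$ of equivariant objects is then triangulated: this was shown by Elagin under additional hypotheses, and by Sun and He--Le in general. We give a short proof directly from the axioms. It needs no monads, no splitting of idempotents and no theory of good morphisms of triangles. We also give a short derivation of Elagin's DG-enhancement of $\cT^G$.
\end{abstract}

\maketitle

\section{Introduction}

Sheaves on a quotient stack $[X/G]$ are sheaves on $X$ together with a linearization. Linearizations make sense in any category $\cT$ with a $G$-action, and so the category $\cT^G$ of linearized objects serves as a quotient even when the action has no geometric origin. If $\cT$ is triangulated, one wants $\cT^G$ to be triangulated too. The difficulty is that neither cones nor octahedra are functorial, so they do not inherit the symmetry of their bases.

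There is an evident candidate for the triangulation: call a triangle in $\cT^G$ distinguished if its underlying triangle in $\cT$ is distinguished. Our aim is an elementary proof that this works.

\begin{theorem}
\label{th_main}
Let $\cT$ be a suspended category with a class of distinguished triangles. Let a finite group $G$ act on $\cT$ by exact autoequivalences, and suppose that $\cT$ is linear over $\Z[1/|G|]$.
\begin{enumerate}
\item[(a)] If $\cT$ is triangulated of order $2$, then so is $\cT^G$.
\item[(b)] If $\cT$ is triangulated, then so is $\cT^G$.
\item[(c)] If $\cT$ is triangulated of order $3$, then so is $\cT^G$.
\end{enumerate}
\end{theorem}

Here ``order $2$'' means that the octahedral axiom is omitted and ``order $3$'' that it is strengthened, see Section~\ref{section_tr}.

The statement is known. For idempotent complete $\cT$, parts (a) and (c) are the theorem of A.\,Elagin \cite[Theorem 6.9]{El}, who also obtained (b) for categories with a DG-enhancement \cite[Corollary 6.10]{El}. He identifies $\cT^G$ with the category of modules over a separable monad and applies a theorem of P.\,Balmer \cite{Ba}; see also X.-W.\,Chen \cite{Ch}. In that approach a cone is cut out of the cone of an induced morphism by lifting and splitting an idempotent. C.\,Sun \cite[Proposition 3.3]{Su} constructed cones without idempotent completeness, by passing to the idempotent completion and back. Part (b) in full is due to P.\,He and B.\,Le \cite[Proposition 6.10]{HL}. They start from Sun's result, replace the octahedral axiom by the mapping cone axiom using two theorems of A.\,Neeman \cite[Theorem 1.8]{Ne1}, \cite[Proposition 1.4.6]{Ne2}, and show that the vanishing of an obstruction to that axiom descends along separable functors. J.\,Chen and J.\,Wu \cite{CW} have extended separable descent to extriangulated categories.

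Our proof has two steps, and each is an average over $G$.

The first step (Proposition~\ref{prop_cone}) linearizes a given cone in place. The ways of lifting elements of $G$ to the cone form a group extension of $G$. Its kernel is a $\Z[1/|G|]$-module, so it splits, and a splitting is a linearization. This replaces the induction functor, the monad, the idempotents and the completion.

The second step (Proposition~\ref{prop_square}) treats octahedra whose base ends with the projection onto a direct summand. In such an octahedron only one arrow can fail to be equivariant, and we replace it by its average. Two applications of this case give the octahedral axiom. This replaces the mapping cone axiom and the obstruction. Apart from the axioms, we use only the three textbook facts listed in Section~\ref{section_tr}.

Several ingredients are borrowed. The splitting lemma is Schur's. The fact that endomorphisms of a triangle vanishing on its base have zero product also underlies the lifting of idempotents in \cite{BS} and \cite{Ba}. Obstructions to linearization lying in $H^2(G,-)$ are familiar, for instance from D.\,Ploog's work \cite{Pl} on simple objects. The idea of averaging a solution of the linear equations behind the octahedral axiom appears in \cite{HL}. The passage between octahedra and homotopy cartesian squares follows H.\,Krause \cite[Appendix A]{Kr}; we prove the few lines of it that we need.

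Sections~\ref{section_group} and~\ref{section_tr} fix notation, and Section~\ref{section_proof} contains the proof of Theorem~\ref{th_main}. In Section~\ref{section_dg} we recover Elagin's DG-enhancement of $\cT^G$ \cite[Theorems 8.7 and 8.9]{El}, without the comonads and the form of Beck's theorem used there.

\section{Preliminaries on linearizations}
\label{section_group}

Throughout, $G$ is a finite group and all categories are linear over $\Z[1/|G|]$.

\begin{definition}
An \emph{action} of $G$ on a category $\cC$ consists of additive autoequivalences $\phi_g$ and isomorphisms $\e_{g,h}\colon\phi_g\phi_h\to\phi_{hg}$ such that the two resulting isomorphisms $\phi_f\phi_g\phi_h\to\phi_{hgf}$ agree. A \emph{linearization} of an object $F$ is a family of isomorphisms $\theta_g\colon F\to\phi_gF$ with
\begin{equation}
\label{eq_lin}
\theta_{hg}=\e_{g,h}\circ\phi_g(\theta_h)\circ\theta_g .
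\end{equation}
For linearized objects $(F,\theta)$ and $(F',\theta')$, the group $G$ acts on $\Hom_{\cC}(F,F')$ by
$$f^g=(\theta'_g)^{-1}\circ\phi_g(f)\circ\theta_g .$$
The fixed morphisms are called \emph{equivariant}. Linearized objects and equivariant morphisms form the category $\cC^G$.
\end{definition}

The \emph{average} $\bar f=\frac1{|G|}\sum_g f^g$ is equivariant, and it equals $f$ if $f$ is equivariant. Since $(f_1f_2)^g=f_1^gf_2^g$, we have
\begin{equation}
\label{eq_av}
\overline{qfp}=q\bar fp\qquad\text{for equivariant $p$ and $q$.}
\end{equation}

For any object $F$ of $\cC$, let $\Gamma(F)$ be the set of pairs $(g,t)$, where $g\in G$ and $t\colon F\to\phi_gF$ is an isomorphism. Put
$$(h,s)\cdot(g,t)=(hg,\ \e_{g,h}\circ\phi_g(s)\circ t).$$
This makes $\Gamma(F)$ a group. Associativity follows from the condition on $\e$, the unit is given by the canonical isomorphism $\Id\cong\phi_e$, and inverses exist because $\phi_g$ is fully faithful. The kernel of the projection $\Gamma(F)\to G$ is $\Aut(F)$. Equation \eqref{eq_lin} says that \emph{a linearization of $F$ is a homomorphic section of $\Gamma(F)\to G$}. Sections will be provided by the following classical fact.

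\begin{lemma}[Schur]
\label{lemma_schur}
A surjective group homomorphism $\Gamma\to G$ has a homomorphic section if its kernel $N$ is the additive group of a $\Z[1/|G|]$-module.
\end{lemma}
\begin{proof}
Choose lifts $s_g\in\Gamma$ and put $c(g,h)=s_gs_hs_{gh}^{-1}\in N$. The group $G$ acts on $N$ by conjugation, and in additive notation associativity reads
$$c(g,h)+c(gh,l)=g\cdot c(h,l)+c(g,hl).$$
Put $d(g)=\frac1{|G|}\sum_l c(g,l)$. Averaging over $l$ gives $c(g,h)=d(g)+g\cdot d(h)-d(gh)$. Hence $g\mapsto d(g)^{-1}s_g$ is a homomorphism.
\end{proof}

\section{Preliminaries on triangulated categories}
\label{section_tr}

A \emph{suspended} category is an additive category with an automorphism $[1]$. We write $(u,i,i')$ for a triangle $X\xra{u}Y\xra{i}U\xra{i'}X[1]$ and call $u$ its \emph{base}. An \emph{octahedron} with \emph{base} $(u,v)$ is a commutative diagram
\begin{equation}
\label{eq_oct}
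\vcenter{\xymatrix{
X\ar[r]^u\ar@{=}[d] & Y\ar[r]^i\ar[d]^v & U\ar[r]^{i'}\ar[d]^a & X[1]\ar@{=}[d]\\
X\ar[r]^{vu}\ar[d]^u & Z\ar[r]^j\ar@{=}[d] & V\ar[r]^{j'}\ar[d]^b & X[1]\ar[d]^{u[1]}\\
Y\ar[r]^v & Z\ar[r]^k & W\ar[r]^{k'} & Y[1].
}}
\end{equation}
Given a class of distinguished triangles, an octahedron is \emph{distinguished} if its three rows and the triangle $(a,b,i[1]k')$ are distinguished. The axioms are as follows.
\begin{enumerate}
\item[(T1)] Distinguished triangles are closed under isomorphism and include $0\to X\xra{1}X\to0$. A triangle $(u,i,i')$ is distinguished if and only if its rotation $(i,i',-u[1])$ is.
\item[(T2)] Every morphism is the base of a distinguished triangle.
\item[(T3)] Every morphism between the bases of two distinguished triangles extends to the triangles.
\item[(T4)] Every composable pair is the base of a distinguished octahedron.
\item[(T5)] Every morphism between the bases of two distinguished octahedra extends to the octahedra.
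\end{enumerate}
As in \cite{El}, a category is \emph{triangulated of order $2$} if (T1)--(T3) hold, \emph{triangulated} if (T1)--(T4) hold, and \emph{triangulated of order $3$} if (T1)--(T5) hold. A variant of the last notion is treated in Remark~\ref{remark_higher}.

We use three standard consequences of (T1)--(T3), see \cite[\S\S1.1--1.2]{Ne2}.
\begin{itemize}
\item The functors $\Hom(F,-)$ and $\Hom(-,F)$ take distinguished triangles to exact sequences.
\item A morphism of distinguished triangles which is invertible on the base is invertible. In particular, the three distinguished rows in (T4) may be prescribed in advance.
\item Split triangles $U\to U\oplus Z\to Z\xra{0}U[1]$ are distinguished.
\end{itemize}

An action of $G$ on $\cT$ is \emph{by exact autoequivalences} if the $\phi_g$ are exact functors and the $\e_{g,h}$ are compatible with the shift. We omit the identifications $\phi_g(F[1])=(\phi_gF)[1]$ from the notation. The category $\cT^G$ is then suspended by $(F,\theta)[1]=(F[1],\theta[1])$, and averaging commutes with $[1]$. Its distinguished triangles are, by definition, those which are distinguished in $\cT$.

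\section{Cones and octahedra in the equivariant category}
\label{section_proof}

In this section $\cT$ satisfies (T1)--(T3), and $G$ acts on it by exact autoequivalences.

\begin{proposition}
\label{prop_cone}
Let $u\colon(X,\theta^X)\to(Y,\theta^Y)$ be a morphism in $\cT^G$, and let
$$\Delta\colon\quad X\xra{u}Y\xra{i}U\xra{i'}X[1]$$
be a distinguished triangle in $\cT$. Then $U$ has a linearization for which $i$ and $i'$ are equivariant.
\end{proposition}
\begin{proof}
The group $G$ acts on the category of triangles in $\cT$, and we need a linearization of $\Delta$ extending $\theta^X$ and $\theta^Y$. This is a homomorphic section of $\Gamma\to G$, where $\Gamma\subset\Gamma(\Delta)$ is the subgroup of pairs $(g,t)$ such that $t\colon\Delta\to\phi_g\Delta$ restricts to $(\theta^X_g,\theta^Y_g)$ on the base.

The triangle $\phi_g\Delta$ is distinguished and $u$ is equivariant. So $(\theta^X_g,\theta^Y_g)$ extends by (T3) to a morphism $\Delta\to\phi_g\Delta$, necessarily invertible. Thus $\Gamma\to G$ is surjective. Its kernel consists of the automorphisms $(1,1,1+n)$ of $\Delta$, where $n$ belongs to the $\Z[1/|G|]$-module
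$$I=\{n\in\End_{\cT}(U)\mid ni=0,\ i'n=0\}.$$
If $n,n'\in I$, then $n$ factors through $i'$ and $n'$ factors through $i$, so $nn'=0$. Hence every $1+n$ is invertible, and $n\mapsto1+n$ identifies the additive group of $I$ with the kernel. Lemma~\ref{lemma_schur} gives the section.
\end{proof}

\begin{proposition}
\label{prop_square}
Suppose that $\cT$ also satisfies \textup{(T4)}. Let
\begin{equation}
\label{eq_square}
Y\xra{\binom{i}{v}}U\oplus Z\xra{(-a,\ j)}V\xra{\delta}Y[1]
\end{equation}
and $Y\xra{v}Z\xra{k}W\xra{k'}Y[1]$ be distinguished triangles in $\cT^G$. Then there is an equivariant morphism $b\colon V\to W$ such that
\begin{equation}
\label{eq_b}
bj=k,\qquad k'b=\delta,\qquad (a,b,i[1]k')\ \text{is distinguished.}
\end{equation}
\end{proposition}
\begin{proof}
First we find $b$ in $\cT$. Let $\iota\colon U\to U\oplus Z$ be the inclusion and $p\colon U\oplus Z\to Z$ the projection. Apply (T4) to the factorization $v=p\circ\binom iv$, with rows \eqref{eq_square}, $(v,k,k')$ and $(p,0,\iota[1])$. We obtain $b\colon V\to W$ and $c\colon W\to U[1]$ such that
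$$b\circ(-a,\ j)=kp,\qquad k'b=\delta,\qquad \iota[1]\circ c=\tbinom iv[1]\circ k',$$
and such that $(b,c,-a[1])$ is distinguished. So $c=i[1]k'$, and $b$ satisfies \eqref{eq_b}.

We claim that the average $\bar b$ also satisfies \eqref{eq_b}. The two equations hold by \eqref{eq_av}. Since $a$ and $c$ are equivariant, the triangle $(a,b^g,c)$ is isomorphic to $\phi_g(a,b,c)$, and so it is distinguished. By (T3) there is $\tau_g\in\End_{\cT}(W)$ with $\tau_gb=b^g$ and $c\tau_g=c$. Write $\frac1{|G|}\sum_g\tau_g=1+n$. Then
$$(1,1,1+n)\colon(a,b,c)\to(a,\bar b,c)$$
is a morphism of triangles, and it suffices to show that $1+n$ is invertible.

We have $cn=0$ and $nb=\bar b-b$. The latter gives
$$k'nb=\delta-\delta=0,\qquad nk=nbj=k-k=0.$$
Since $cn=0$, we can write $n=bm$. Then $k'n^2=k'nbm=0$, so we can write $n^2=kl$. Therefore $n^3=nkl=0$, and $1+n$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
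Axiom (T1) for $\cT^G$ is inherited from $\cT$, and (T2) is Proposition~\ref{prop_cone}. For (T3), extend the given morphism of bases in $\cT$ and average each component of the extension. This leaves the base unchanged, and all squares still commute by \eqref{eq_av}. The same argument shows that (T5) passes from $\cT$ to $\cT^G$. It remains to show that (T4) does.

Let $X\xra{u}Y\xra{v}Z$ be morphisms in $\cT^G$. By (T2), choose in $\cT^G$ distinguished triangles $(u,i,i')$ and $(v,k,k')$, and then a distinguished triangle \eqref{eq_square} with base $\binom iv$. In particular, $ai=jv$. Proposition~\ref{prop_square} gives an equivariant $b$ satisfying \eqref{eq_b}.

Now exchange the roles of $U$ and $Z$. The triangle
$$Y\xra{\binom vi}Z\oplus U\xra{(-j,\ a)}V\xra{-\delta}Y[1]$$
is isomorphic to \eqref{eq_square}, by the flip and $-1_V$. Apply Proposition~\ref{prop_square} to it and to $(i,i',-u[1])$. We get an equivariant $j'\colon V\to X[1]$ such that
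$$j'a=i',\qquad u[1]j'=\delta,\qquad (j,j',-(vu)[1])\ \text{is distinguished.}$$
Thus $(vu,j,j')$ is distinguished and $k'b=\delta=u[1]j'$. All squares of \eqref{eq_oct} therefore commute, and it is a distinguished octahedron in $\cT^G$.
\end{proof}

\begin{remark}
\label{remark_higher}
In \cite[\S5]{Ba} the distinguished octahedra of a triangulation of order $3$ are an additional datum. They form a subclass of the class above, subject to (T4), (T5) and bookkeeping axioms about isomorphisms, faces, degeneracies and symmetries. Exact functors are required to preserve this subclass. Part (c) holds in this reading too, if an octahedron in $\cT^G$ is called distinguished when it is so in $\cT$.

Indeed, the bookkeeping axioms are inherited, and (T5) follows by averaging. For (T4), repeat the proof of Proposition~\ref{prop_cone} with $\Delta$ a distinguished octahedron on an equivariant base, using (T5) in place of (T3). A morphism of octahedra restricts to a morphism on each row of \eqref{eq_oct}. Hence, as before, it is invertible if it is so on the base, and endomorphisms vanishing on the base have zero product. Nothing else was used in that proof.
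\end{remark}

\section{Equivariant categories for enhanced triangulated categories}
\label{section_dg}

For actions on a DG-category $\cA$ one asks that the $\phi_g$ be DG-equivalences and that $\e_{g,h}$ and $\theta_g$ be closed of degree $0$. Then $\cA^G$ is a DG-category, with morphism complexes $\Hom_{\cA}(F,F')^G$.

We use the following standard facts, see \cite{BS}, \cite{BK}, \cite{Ke}. The idempotent completion $\widehat{\cC}$ of a triangulated category $\cC$ is triangulated, and exact functors extend to exact functors between completions. The pretriangulated hull $\Pretr(\cA)$ and the category of perfect modules $\Perf(\cA)$ are \emph{strongly pretriangulated}, that is, they have shifts and cones. Both constructions are functorial and preserve full embeddings, and $H^0(\Perf(\cA))$ is the idempotent completion of $H^0(\Pretr(\cA))$. The category $\cA$ is \emph{pretriangulated} if $\cA\to\Pretr(\cA)$ is a quasi-equivalence.

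Call a fully faithful functor \emph{dense} if every object of its target is a retract of an object in its image. Such a functor induces an equivalence of idempotent completions. The next lemma follows a pattern used for derived and stable categories in \cite{Ch} and \cite{Su}.

\begin{lemma}
\label{lemma_dense}
Let $G$ act on a DG-category $\cA$ with finite direct sums. Then the natural functor $K_{\cA}\colon H^0(\cA^G)\to H^0(\cA)^G$ is fully faithful and dense.
\end{lemma}
\begin{proof}
Taking $G$-invariants commutes with cohomology because $|G|$ is invertible. So $K_{\cA}$ is fully faithful. Let $(F,\theta)\in H^0(\cA)^G$. The isomorphisms $\e_{g,h}^{-1}\colon\phi_{hg}F\to\phi_g\phi_hF$ make $P=\bigoplus_h\phi_hF$ an object of $\cA^G$. The morphisms $(\theta_h)_h\colon F\to P$ and $\frac1{|G|}(\theta_h^{-1})_h\colon P\to F$ of $H^0(\cA)$ are equivariant by \eqref{eq_lin}, and their composite is $1_F$.
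\end{proof}

\begin{theorem}
\label{th_dg}
Let $G$ act on a pretriangulated DG-category $\cA$ with finite direct sums, and put $\cT=H^0(\cA)$.
\begin{enumerate}
\item The functor $K_{\cA}$ extends to an exact equivalence $\Psi\colon H^0(\Perf(\cA^G))\to\widehat{\cT^G}$. If $\cT$ is idempotent complete, then $H^0(\Perf(\cA^G))\cong\cT^G$.
\item Let $Q_G(\cA)\subset\Perf(\cA^G)$ be the full subcategory of those $M$ for which $\Psi(M)$ is isomorphic to an object of $\cT^G$. Then $Q_G(\cA)$ is strongly pretriangulated, and $\Psi$ induces an exact equivalence $H^0(Q_G(\cA))\to\cT^G$.
\item An equivariant DG-functor $\Phi\colon\cA_1\to\cA_2$ between such categories induces a DG-functor $Q_G(\Phi)\colon Q_G(\cA_1)\to Q_G(\cA_2)$. Up to isomorphism, it lifts $H^0(\Phi)^G$ and is compatible with composition. It is a quasi-equivalence if $\Phi$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The action extends to $\cB=\Pretr(\cA)$, and we identify $H^0(\cB)^G$ with $\cT^G$. Shifts and cones in $\cB$ are functorial, so they inherit linearizations (as observed in \cite[Proposition 3.7]{So}). Hence $\cB^G$ is strongly pretriangulated and $K_{\cB}$ is exact. By Lemma~\ref{lemma_dense} for $\cA$ and $\cB$, both functors in
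$$H^0(\cA^G)\to H^0(\cB^G)\xra{K_{\cB}}\cT^G$$
are fully faithful and dense. So the same is true of the exact functors
$$H^0(\Perf(\cA^G))\to H^0(\Perf(\cB^G))=\widehat{H^0(\cB^G)}\to\widehat{\cT^G}.$$
These categories are idempotent complete, so both functors are equivalences. If $\cT$ is idempotent complete, then so is $\cT^G$, since the image of an equivariant projector inherits a linearization.

(2) This follows from (1), as $\cT^G$ is a full triangulated subcategory of $\widehat{\cT^G}$.

(3) The functors $\Psi_2\circ H^0(\Perf(\Phi^G))$ and $\widehat{H^0(\Phi)^G}\circ\Psi_1$ are isomorphic on the dense subcategory $H^0(\cA_1^G)$, and so they are isomorphic. Hence $\Perf(\Phi^G)$ restricts to a functor $Q_G(\Phi)$ lifting $H^0(\Phi)^G$. Compatibility with composition is inherited from $\Perf$. If $\Phi$ is a quasi-equivalence, then $H^0(\Phi)^G$, and with it $H^0(Q_G(\Phi))$, is an equivalence. Since the categories $Q_G(\cA_1)$ and $Q_G(\cA_2)$ have shifts, $Q_G(\Phi)$ is a quasi-equivalence.
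\end{proof}

\begin{remark}
Finite direct sums can always be arranged by replacing $\cA$ with $\Pretr(\cA)$. Thus $\cT^G$ has an enhancement whenever $\cT$ has an equivariant one. They are also assumed in \cite[Lemma 8.6]{El}, on which Theorems 8.7 and 8.9 of that paper rest, and (1) fails without them. For example, let $\cA$ consist of $0$ and the triples $(C_0,C_1,C_2)$ of finite-dimensional complexes of $\mathbb Q$-vector spaces in which $C_1$ and $C_2$ are acyclic of different total dimensions. Let $G=\Z/2\Z$ exchange $C_1$ and $C_2$. Then $\cA$ is pretriangulated and $\cT^G\ne0$, but $\cA^G=0$.
\end{remark}

\end{document}
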